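\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\HH}{\mathbf H}
\newcommand{\F}{\mathbf F}
\newcommand{\hnabla}{\hat\nabla}
\newcommand{\onabla}{\overline\nabla}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title{Einstein statistical structures and positive scalar curvature}
\author{Claude}
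\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 53B05, 53C21, 53C25; Secondary: 53A15, 57R65}
\keywords{statistical structure, Ricci tensor, Einstein equation, surgery, bordism, Obata's equation}

\begin{abstract}
We determine the closed simply connected manifolds of dimension $n\ge5$ which carry a trace-free statistical structure with positive Ricci tensor. They are exactly those which admit a metric of positive scalar curvature, and on each of them the structure can be chosen to satisfy the Einstein equation $Ric=(n-1)g$. The existence problem is also solved for Einstein constant zero on the same class of manifolds, and for negative constants on all closed manifolds of dimension at least $3$. The proofs combine an existence theorem for the Einstein equation with a surgery theorem for statistical structures. We also disprove a conjecture of Opozda on Obata's equation.
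\end{abstract}

\maketitle

\section{Introduction}

Bochner's technique converts positivity of curvature into restrictions on topology. Opozda \cite{O1} made it available for statistical structures, that is, for pairs $(g,\nabla)$ of a Riemannian metric and a torsion-free connection with $\nabla g$ totally symmetric. Such a structure is trace-free if $\nabla$ preserves the volume density of $g$. By one of her theorems, a closed oriented manifold has $b_1=0$ if it carries a trace-free structure for which the Ricci tensor $Ric$ of $\nabla$ is positive. This paper is about the converse question: which manifolds carry such structures?

We compare four conditions on a closed $n$-dimensional manifold $M$:
\newline
i) $M$ has a trace-free statistical structure with $Ric=(n-1)g$.
\newline
ii) $M$ has a trace-free statistical structure with $Ric>0$.
\newline
iii) $M$ has a Riemannian metric of positive scalar curvature.
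\newline
iv) $M$ is not spin, or it is spin and its $\alpha$-invariant vanishes.

Our main result, Theorem \ref{main}, is that \emph{these conditions are equivalent if $M$ is simply connected and $n\ge5$}. The equivalence of iii) and iv) is the theorem of Gromov--Lawson \cite{GL} and Stolz \cite{St}; the new implication is from iv) to i). Thus on simply connected manifolds of these dimensions the index of the Dirac operator is the only obstruction to positive Ricci curvature of trace-free structures, and even to the Einstein equation. Theorem \ref{main} also settles the existence problem for $Ric=\lambda g$ with $\lambda\le0$.

The classical solutions of $Ric=\lambda g$ are Riemannian Einstein metrics and the Blaschke structures of affine spheres. The compact affine spheres are ellipsoids \cite{NS}. For Levi-Civita connections we know of no classification like the one above, either for the Einstein equation or for positive Ricci curvature. Earlier global results for statistical structures, such as \cite{O1,O2}, give obstructions and rigidity. Fox \cite{F} studies more restrictive Einstein equations, in which the cubic form is also divergence-free; our solutions are not claimed to have this property. The closest existence results known to us concern the Bakry--\'Emery tensor, where the volume form is an additional unknown. Reiser and Tripaldi \cite{RT} prove surgery theorems for it and apply them to simply connected spin $5$-manifolds, and Li \cite{L} treats homotopy spheres. Ricci-positive generators in rational spin bordism are given in \cite{HH}.

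Section 2 contains curvature formulas and introduces an open condition, called admissibility, which is stronger than $Ric>0$.

In Section 3 we show that an admissible structure can be turned into an exact solution of the Einstein equation. The excess of curvature is absorbed by a rapidly oscillating cubic form. This idea goes back to Nash \cite{N}; here one step followed by an elliptic correction gives a smooth solution.

In Section 4 we construct asymptotically Euclidean examples. In Section 5 they are used to prove that admissibility survives surgery on spheres of dimension $1,\dots,n-3$, as well as complex and quaternionic blow-ups. The patterns for these constructions are the surgery theorems of \cite{GL,SY,ShY} and the Ricci-positive cores of Perelman \cite{P} and Burdick \cite{Bu}. Unlike the known surgery theorems for Riemannian Ricci curvature, ours needs no assumption on the geometry near the sphere.

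Section 6 completes the proof by the bordism method of \cite{GL,St}. Section 7 is independent of the rest and gives a counterexample to the conjecture on Obata's equation stated in \cite{O1}.

\section{Trace-free statistical structures}

All data are smooth unless stated otherwise, and $n\ge3$ until Section 7. Let $\hnabla$ and $\widehat{Ric}$ be the Levi-Civita connection and the Ricci tensor of $g$. The statistical connections for $g$ are the connections $\nabla=\hnabla+K$ for which $g(K_XY,Z)$ is totally symmetric. We denote this cubic form by $K$ too. The structure is trace-free if and only if $\tr_gK=0$. For cubic forms $K,L$ put
$$(K\cdot L)(X,Y)=\tfrac12\big(g(K_X,L_Y)+g(K_Y,L_X)\big),\qquad K^2=K\cdot K .$$
By \cite[Section 3]{O1} the Ricci tensor of a trace-free structure is
\begin{equation}\label{ric}
\cR(g,K)=\widehat{Ric}+\dv K-K^2 .
\end{equation}
Since $\dv K$ is trace-free, the scalar curvature of $g$ is
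\begin{equation}\label{scal}
\tr_g\widehat{Ric}=\tr_g\cR(g,K)+|K|^2 .
\end{equation}

By a \emph{pair} we mean a metric together with a symmetric cubic form. If the form is not trace-free, $\cR(g,K)$ will mean the expression (\ref{ric}) for its trace-free part. Then $\cR$ is a smooth function of the $2$-jet of the pair, and $\cR(cg,cK)=\cR(g,K)$ for constants $c>0$.

On a Euclidean space with scalar product $g$ consider the set of symmetric bilinear forms
$$\cD=\{D:\ 0<D<\tfrac12(\tr_gD)\,g\}.$$
It is an open convex cone containing $g$. A positive definite form lies in $\cD$ if and only if each eigenvalue is smaller than the sum of the remaining ones, counted with multiplicities. For a multiple eigenvalue this is automatic. The vertices of the polytope $\{x\in[0,1]^n:\sum x_i=2\}$ have integer coordinates. Hence the closure of $\cD$ is the convex cone spanned by the orthogonal projections onto $2$-planes.

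\begin{defn}
A pair $(g,K)$ is \emph{admissible} if $\cR(g,K)\in\cD$ at every point. A manifold is admissible if it carries such a pair.
\end{defn}

For instance, the round sphere with $K=0$ is admissible. We identify vectors with $1$-forms, and we write $g_S$ for the metric of a unit sphere and $g_k$ for that of $\R^k$. For a $1$-form $\xi$ and a symmetric bilinear form $h$ let
$$(\xi\odot h)(X,Y,Z)=\xi(X)h(Y,Z)+\xi(Y)h(Z,X)+\xi(Z)h(X,Y).$$

\begin{lemma}\label{warp}
Let $(B,g_B)$ be a Riemannian manifold with a positive function $\phi$ and a symmetric cubic form $A$. Put $a=\tr A$ and $\xi=m\,d\log\phi$, where $m\ge2$. On $B\times S^m$ the pair
$$g=g_B+\phi^2g_S,\qquad K=A-\tfrac1m\,a\odot\phi^2g_S$$
is trace-free, and $\cR(g,K)=\cH+\cV\,\phi^2g_S$, where
\begin{align*}
\cH&=\widehat{Ric}_B-\hnabla\xi+\dv A+A(\xi,\cdot,\cdot)-A^2-\tfrac1m(\xi-a)\otimes(\xi-a),\\
\cV&=\tfrac{m-1}{\phi^2}-\tfrac1m\dv(\xi+a)-\tfrac1m|\xi|^2-\tfrac{m+2}{m^2}\,g(\xi,a)-\tfrac2{m^2}|a|^2 .
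\end{align*}
All operations on the right are taken on $B$.
\end{lemma}

\begin{proof}
By $O(m+1)$-invariance there are no mixed terms and the vertical part is scalar. We use $\hnabla_UX=\frac1m\xi(X)U$ for $U$ vertical and $X$ a vector field on $B$. The horizontal parts of $\widehat{Ric}$, $\dv K$ and $K^2$ are
$$\widehat{Ric}_B-\hnabla\xi-\tfrac1m\xi\otimes\xi,\quad
\dv A+A(\xi,\cdot,\cdot)+\tfrac1m(a\otimes\xi+\xi\otimes a),\quad A^2+\tfrac1m a\otimes a .$$
Their vertical eigenvalues are
$$\tfrac{m-1}{\phi^2}-\tfrac1m(\dv\xi+|\xi|^2),\qquad-\tfrac1m\dv a-\tfrac{m+2}{m^2}g(\xi,a),\qquad\tfrac2{m^2}|a|^2 .\qedhere$$
\end{proof}

In particular, such a pair is admissible wherever $0<\cH\le\cV g_B$.

\begin{corollary}\label{special}
Let $b=\dim B\ge2$. There are constants $c>1/(b+2)$ and $c'>0$, depending only on $b$ and $m$, such that for $A=c\,\xi\odot g_B$
$$\cH\ge\widehat{Ric}_B+c(\dv\xi)g_B+(2c-1)\hnabla\xi+c'|\xi|^2g_B .$$
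\end{corollary}

\begin{proof}
We have $a=(b+2)c\,\xi$ and $\dv A=c((\dv\xi)g_B+2\hnabla\xi)$. Moreover,
$$A(\xi,\cdot,\cdot)=c(|\xi|^2g_B+2\xi\otimes\xi),\qquad A^2=c^2(2|\xi|^2g_B+(b+6)\xi\otimes\xi).$$
For $c=1/(b+2)$ the part of $\cH$ which is quadratic in $\xi$ has the eigenvalue $bc^2|\xi|^2$ on $\xi^\perp$ and $(2b-2)c^2|\xi|^2$ on $\xi$. Both coefficients stay positive when $c$ is slightly increased.
\end{proof}

\section{The Einstein equation for statistical structures}

In this section $(M,g)$ is closed. We first write a section of $\cD$ as a sum of squares of cubic forms.

\begin{lemma}\label{decomp}
Let $D$ be a section of $\cD$ and $V$ a finite-dimensional space of symmetric $2$-tensor fields. There are finitely many compact sets $C_i$, functions $\varphi_i$ and trace-free cubic forms $Z_i$ defined near $C_i$, and functions $a_i(v)$ on $M$ supported in $C_i$ and depending smoothly on small $v\in V$, such that
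$$Z_i(\grad\varphi_i,\cdot,\cdot)=0,\qquad\tfrac12\sum_ia_i(v)^2Z_i^2=D-v .$$
Moreover, $d\varphi_i\ne0$ on $C_i$, and $d\varphi_i\pm d\varphi_l\neq0$ on $C_i\cap C_l$ for $i\ne l$.
\end{lemma}

\begin{proof}
Fix $x\in M$. As $\cD$ is open, $D(x)$ is a combination, with strictly positive coefficients, of projections $\pi_i$ onto $2$-planes which together span all symmetric forms. Since $n\ge3$, there is a function $\varphi_i$ whose differential at $x$ is non-zero and annihilates the $i$-th plane. Extend this plane to a plane field in $\ker d\varphi_i$, with orthonormal basis $\theta_1,\theta_2$. The form $Z_i=\mathrm{Re}(\theta_1+\sqrt{-1}\,\theta_2)^3$ is trace-free, annihilates $\grad\varphi_i$, and satisfies $Z_i^2=2\pi_i$.

The extended projections still span near $x$. Hence there $D-v=\sum c_i(v)\pi_i$ with smooth positive coefficients, affine in $v$. Cover $M$ by finitely many such neighbourhoods, take a subordinate partition $\sum\chi^2=1$, and let the $a_i(v)$ be all the functions $\chi\sqrt{c_i(v)}$. The last condition is achieved by multiplying the $\varphi_i$ by rapidly increasing constants.
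\end{proof}

\begin{thm}\label{einstein}
Let $(g,K)$ be a trace-free pair on a closed manifold of dimension $n\ge3$, and let $\lambda\in\R$. Assume that $D=\cR(g,K)-\lambda g$ lies in $\cD$ at every point. Then there is a trace-free statistical structure $(\tilde g,\tilde\nabla)$, with $\tilde g$ conformal to $g$, whose Ricci tensor is $\lambda\tilde g$.
\end{thm}

\begin{proof}
For a function $\psi$ and a trace-free cubic form $K'$, the pair $e^{2\psi}(g,K')$ is trace-free and has the same difference tensor as $(g,K')$. Its Ricci tensor is
\begin{multline}\label{conf}
\cR(g,K')+nK'(\grad\psi,\cdot,\cdot)-(n-2)(\hnabla d\psi-d\psi\otimes d\psi)\\
-\big(\tr_g\hnabla d\psi+(n-2)|d\psi|^2\big)g .
\end{multline}
For a trace-free symmetric $2$-tensor field $h$ let $\cL h$ be the trace-free part of the symmetrization of $\hnabla h$. The formal adjoint of $\cL$ is $-\dv$. We take $w=(\psi,h)$ as the unknown and put $K'=K+\cL h+W$, with $W$ to be chosen.

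For $W=0$, the difference between (\ref{conf}) and $\lambda e^{2\psi}g$ has the form
$$D+\mathcal Aw+N(w).$$
Here $N$ is a smooth function of the $1$-jet of $w$ which vanishes to second order at $w=0$. The operator $\mathcal A$ is linear, acts between bundles of equal rank, and has the principal part
$$\dv\cL h-(n-2)\hnabla d\psi-(\tr_g\hnabla d\psi)g .$$
It is elliptic. Indeed, let $(\psi,h)$ be in the kernel of its symbol at $\xi\ne0$. Taking the trace gives $\psi=0$. Then the trace-free part of $\xi\odot h$ vanishes, so the polynomial $\xi(X)h(X,X)$ is divisible by $|X|^2$. Thus $h$ is a multiple of $g$, that is, $h=0$.

Fix $p>n$. The operator $\mathcal A:W^{2,p}\to L^p$ is Fredholm. Choose a finite-dimensional space $V$ of smooth tensor fields complementary to its range. The map $(w,v)\mapsto\mathcal Aw+v$ has a bounded right inverse $T:L^p\to W^{2,p}\times V$, and $T$ is compact as a map into $C^1\times V$.

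Apply Lemma \ref{decomp} and, for a positive integer $j$, take
$$W=\sum_ia_i(v)Z_i\cos(j\varphi_i).$$
The Einstein equation becomes
\begin{equation}\label{eq}
\mathcal Aw+v+N(w)+E_j(w,v)=0,
\end{equation}
where
$$E_j(w,v)=(D-v-W^2)+\dv W+nW(\grad\psi,\cdot,\cdot)-2(K+\cL h)\cdot W .$$
By Lemma \ref{decomp} we have $\dv W=\sum\dv(a_i(v)Z_i)\cos(j\varphi_i)$, and the non-oscillating part of $W^2$ is $D-v$. Hence $E_j$ is a finite sum of terms $F(w,v)\cos(j\varphi)$, where $\varphi$ is one of $\varphi_i$, $2\varphi_i$, $\varphi_i\pm\varphi_l$. Each coefficient $F$ is independent of $j$, is supported in a fixed compact set on which $d\varphi\ne0$, and is a continuous map from $C^1\times V$ to $C^0$, bounded on bounded sets. So the $E_j$ are bounded in $L^p$ independently of $j$. By the Riemann--Lebesgue lemma, $E_j(w_j,v_j)\to0$ weakly in $L^p$ whenever $(w_j,v_j)$ converges in $C^1\times V$. Consequently $TE_j\to0$ in $C^1\times V$, uniformly on compact sets.

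Consider the map $\Phi_j=-T(N+E_j)$ on the set
$$\mathcal B=\{(w,v):\ \|w\|_{C^1}+|v|\le\eta,\ \|w\|_{W^{2,p}}\le\Lambda\},$$
which is convex and compact in $C^1\times V$. Choose $\eta$ so small that $W$ is defined and $TN(w)$, which is $O(\eta^2)$, has norm at most $\eta/2$ in $C^1\times V$. Next choose $\Lambda$ to bound the $W^{2,p}$-norm of the first component of $\Phi_j(w,v)$, for all $j$ and all $\|w\|_{C^1}+|v|\le\eta$. Finally choose $j$ so large that $TE_j$ has norm at most $\eta/2$ in $C^1\times V$ on $\mathcal B$. Then $\Phi_j$ maps $\mathcal B$ continuously into itself. By Schauder's theorem it has a fixed point, which solves (\ref{eq}). For these $j$ and $v$, (\ref{eq}) is a semilinear elliptic system with smooth coefficients, so $w$ is smooth.
\end{proof}

\section{Asymptotically Euclidean examples}

Let $q=m+1\ge3$, let $\rho=|x|$ on $\R^q$, and let $G$ be a closed subgroup of $O(q)$. Let $C$ be a $G$-manifold, possibly with boundary, which is the union of a compact set and of an end identified equivariantly with the complement of a ball in $\R^q$.

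\begin{defn}
A \emph{$k$-model} on $C$ is an admissible trace-free pair $(g_C+g_k,K)$ on $C\times\R^k$, invariant under $G$ and under the isometries of $\R^k$, such that for some $\gamma>0$ and all large $\rho$:
\newline
(M1) $\partial^j(g_C-g_q)=O(\rho^{-\gamma-j})$ and $\partial^jK=O(\rho^{-1-\gamma-j})$ for $j\le2$;
\newline
(M2) $\rho^{2+\gamma}\cR$, written in orthonormal frames, stays in a compact subset of $\cD$.
\end{defn}

These conditions are preserved if we multiply the pair by a constant and dilate the coordinates accordingly.

We begin with rotationally symmetric pairs on subsets of $\R^q$. Let
$$g=u^{-2}d\rho^2+\rho^2g_S=dr^2+\rho^2g_S,$$
where $u=d\rho/dr>0$. Put $t=\log\rho$, denote $d/dt$ by a dot, and let $y=u/\rho$ and $\beta=\dot u/u$. Then $dy/dr=(\beta-1)y^2$. In Lemma \ref{warp} take $\phi=\rho$ and $A=m\kappa y\,dr^3$, where $\kappa$ is a function of $t$. The radial and the spherical eigenvalue of $\cR$ are
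\begin{equation}\label{rot}
\begin{aligned}
\cH&=my^2\big(\dot\kappa+(1-\kappa)((m+1)\kappa-\beta)\big),\\
\cV&=y^2\big((m-1)(u^{-2}-1)-\beta-\dot\kappa-(\beta+m+1)\kappa-2\kappa^2\big).
\end{aligned}
\end{equation}
The pair is admissible if and only if $0<\cH<m\cV$. Observe that
\begin{equation}\label{thin}
\text{\emph{if $\beta,\kappa,\dot\kappa$ are bounded and $u$ is small enough, then $\cH>0$ suffices.}}
\end{equation}

\begin{lemma}\label{neck}
There is an admissible pair of this form on $\R^q\setminus\{0\}$ which satisfies {\rm(M1)} and {\rm(M2)} with $\gamma<1$, and for which $g=dr^2+e^{2r}g_S$, $\rho=e^r$ and $\kappa=\frac12$ when $\rho$ is small.
\end{lemma}

\begin{proof}
Start with $u^{-2}=1+\rho^{-\gamma}$ and put $z=1-u^2$. Then $\beta=\gamma z/2$. Take $\kappa=\beta$, so that $\dot\kappa=-\gamma u^2\kappa$. By (\ref{rot}),
$$\cH=\tfrac{\gamma m}2\,y^2z\big(m(1-\kappa)-\gamma u^2\big),\qquad\cV=y^2z\big((m-1)u^{-2}+O(\gamma)\big).$$
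Fix $\gamma<\frac12$ so small that $0<\cH<\frac12\cV$ everywhere. As $\rho\to\infty$ we have $\rho^{2+\gamma}y^2z\to1$ and $u\to1$, so (M1) and (M2) hold.

We modify this pair for $t\le t_0$, where $t_0$ is very negative. Moving inwards, first keep $\beta$ and raise $\kappa$ to the constant $\frac12$, subject to $\beta\le\kappa\le\frac12$ and $-\kappa/2\le\dot\kappa\le0$. The bracket in $\cH$ is then at least $(m-1)\kappa/2$. Next keep $\kappa=\frac12$ and raise $\beta$ to the constant $1$, defining $u$ by $\dot u=\beta u$. The bracket is now at least $\frac14$. Throughout we have $u\le u(t_0)$, so the pair is admissible by (\ref{thin}). Where $\beta=1$ the function $y$ is constant, and a rescaling makes it equal to $1$.
\end{proof}

We call the inner part of this example its \emph{cusp}. It can be replaced by a compact piece. Let $\F$ be $\C$ or $\HH$, let $\ell\ge2$, and identify $\R^q=\F^\ell$. Put
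\begin{equation}\label{groups}
G=U(\ell)\rtimes\Z_2\quad\text{or}\quad G=Sp(\ell)\cdot Sp(1),
\end{equation}
respectively, where $\Z_2$ acts by conjugation. This group acts on $\F P^\ell=\F^\ell\cup\F P^{\ell-1}$ and fixes the origin $o$. The manifold $\F P^\ell\setminus\{o\}$ has one end, with cross-section the unit sphere of $\F^\ell$.

\begin{lemma}\label{core}
There is a $0$-model on $C=\F P^\ell\setminus\{o\}$.
\end{lemma}

\begin{proof}
Split $g_S=g_V+g_H$ along the Hopf fibration. Its fibres have dimension $d\in\{1,3\}$ and its base has dimension $e=m-d\ge2$. Choose a function $a$ on $[0,3]$ with $a=\sin r$ near $0$, $a''<0$ on $(0,2)$, and $a=1$ on $[2,3]$. Then $dr^2+a^2g_V+g_H$ is a smooth $G$-invariant metric on the disc bundle over $\F P^{\ell-1}$, that is, on the complement of a ball around $o$. By O'Neill's formulas \cite[Chapter 9]{B} its Ricci eigenvalues, of multiplicities $1,d,e$, are
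\begin{gather*}
\mu_0=-d\,\frac{a''}a,\qquad\mu_V=-\frac{a''}a+(d-1)\frac{1-a'^2}{a^2}+ea^2,\\
\mu_H=e+3d-1-2da^2 .
\end{gather*}
We have $\mu_V>0$, $\mu_H\ge2$ and $0\le\mu_0\le d\mu_V$. If $d=1$, then also $\mu_V\le\mu_0+e$. Hence all inequalities defining $\cD$ hold strictly on $[0,3]$, except that $\mu_0=0$ on $[2,3]$.

Multiply the part $a^2g_V+g_H$ by $\psi^2$, where $\psi=1-\eps\chi$, $\chi=0$ near $0$, and $\chi=e^{-Lr}$ on $[1,3]$. On $[1,3]$ the new radial eigenvalue is
$$-d\,\frac{a''}a+\frac{\psi'}\psi\Big(mL-2d\,\frac{a'}a\Big).$$
It is positive if $L$ is large. For small $\eps>0$ the other inequalities persist, so the new metric with $K=0$ is admissible. Near the boundary it has the form $u^{-2}d\rho^2+\rho^2g_S$ with $\rho=\psi<1$, $0<u<1$ and $\beta<0$.

Now take the pair of Lemma \ref{neck}. Deep in the cusp, moving inwards over a $t$-interval of length $2$, first lower $\beta$ from $1$ to $-1$, and then lower $\kappa$ monotonically from $\frac12$ to $0$. Since $\dot\kappa\ge0$, we have $\cH>0$, and (\ref{thin}) applies. Cut off the rest of the cusp. At the new boundary $\kappa=0$, $\beta=-1$, and $u$ can be made smaller than on the boundary of the disc bundle. Rescale this piece so that its inner radius exceeds $1$. The two pieces can then be joined by taking $\kappa=0$ and a function $u$ of $\rho$ with negative derivative. There $\beta<0$ and $u<1$, so (\ref{rot}) gives $0<\cH=-m\beta y^2<m\cV$.
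\end{proof}

It remains to produce curvature in the directions of $\R^k$.

\begin{lemma}\label{models}
Let $k\ge1$.
\newline
{\rm a)} There is a $k$-model on $\F P^\ell\setminus\{o\}$.
\newline
{\rm b)} For every sufficiently small $\rho_1>0$ there is a $k$-model on $\{\rho\ge\rho_1\}\subset\R^q$ which near the boundary is the pair of Corollary \ref{special}, with $g_B=dr^2+g_k$ and $\phi=\rho=e^r$.
\end{lemma}

\begin{proof}
Let $(g_C,K_C)$ be the model of Lemma \ref{core}, or the pair of Lemma \ref{neck} cut off somewhere in its cusp. In both cases $g_C=dr^2+g_r$ with homogeneous level sets; let $\omega(r)$ be their volume. For $Z=\zeta(r)\partial_r$ we have $\dv Z=(\omega\zeta)'/\omega$. Take $\zeta=r$ near $\F P^{\ell-1}$ in the first case, and $\zeta=1$ near the boundary in the second. Take $\zeta=\rho^{-1-\gamma}$ far out. There $\omega\zeta$ is a multiple of $\rho^{m-1-\gamma}$ and tends to infinity, so we can interpolate with $\dv Z>0$ everywhere. Let $\mu$ be a positive function equal to $\rho^{-2-\gamma}$ far out. Then $\dv Z$ is bounded above and below by positive multiples of $\mu$.

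On $C\times\R^k$ consider the trace-free form
$$K=K_C+\eps\Big(Z\odot g_k-\frac k{q+2}\,Z\odot g_C\Big).$$
By symmetry $\cR$ splits into two blocks. The block on $TC$ is $\cR(g_C,K_C)+O(\eps\mu)$. The block on $\R^k$ is $(\eps\dv Z-2\eps^2|Z|^2)g_k$. For small $\eps>0$ it follows that $\cR/\mu$ stays in a compact subset of $\cD$. Thus we have a $k$-model, and a) is proved.

In the second case this model has, near its boundary, the form described in Lemma \ref{warp}, with $B$ flat, $\xi=m\,dr$ and a constant form $A_0$. For constant $A$,
$$\cH=A(\xi,\cdot,\cdot)-A^2-\tfrac1m(\xi-a)\otimes(\xi-a)$$
is a concave function of $A$. It is positive definite for $A_0$, and also for $A_1=c\,\xi\odot g_B$ by Corollary \ref{special}. Hence it is positive definite on the segment between them.

Continue the model inwards with $A=A_0$ until $\rho$ is very small. This only increases the multiple eigenvalue $\cV$, so admissibility is kept. Then move $A$ from $A_0$ to $A_1$ along the segment, so slowly that the additional term $\dv A$ leaves $\cH$ positive. Here $\cH$ is bounded and $\cV=(m-1)\rho^{-2}+O(1)$, so the pair is admissible. Continue with $A=A_1$ down to $\rho_1$.
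\end{proof}

\section{Surgery for statistical structures}

Let $s=(g,K)$ be an admissible pair on a closed manifold $M$. Let $\Sigma\subset M$ be a closed $k$-dimensional submanifold with induced metric $g_\Sigma$. Suppose that its normal bundle is isomorphic to $P\times_G\R^q$ for a principal $G$-bundle $P$, and fix a connection on $P$.

A $k$-model on $C$ defines, for each $\delta>0$, a pair $s^\delta$ on $P\times_GC$. Namely, the connection splits the tangent spaces into a vertical and a horizontal part. We identify the latter, equipped with $\delta^{-2}g_\Sigma$, isometrically with $\R^k$, transfer the model, and multiply the result by $\delta^2$. By the invariance of the model this is well defined.

\begin{proposition}\label{glue}
Let $M'$ be obtained from $M$ by replacing a tubular neighbourhood of $\Sigma$ with $P\times_GC$. For all small $\delta$ there is an admissible pair on $M'$ which coincides with $s^\delta$ near $\partial M'$.
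\end{proposition}

\begin{proof}
We may assume that the isomorphism of the normal bundle with $P\times_G\R^q$ is isometric. Identify a neighbourhood of $\Sigma$ with a disc bundle by the exponential map, and let $\sigma$ be the distance to $\Sigma$. Map the end of $P\times_GC$ into the normal bundle by $x\mapsto\delta x$, so that $\sigma=\delta\rho$. Let $s^0=(g^0,0)$, where $g^0$ is the metric on the normal bundle given by $g_\Sigma$, the fibre metric and the connection.

Take a cut-off function $\chi$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For a large $R$ and a small $\sigma_0$, define on $R\delta\le\sigma\le\sigma_0$
$$s_\delta=s^0+\chi\Big(\frac\sigma{R\delta}\Big)(s-s^0)+\Big(1-\chi\Big(\frac{2\sigma}{\sigma_0}\Big)\Big)(s^\delta-s^0).$$
Extend this pair by $s^\delta$ inside and by $s$ outside.

Around each point of $\Sigma$ choose coordinates orthonormal at that point and a local section of $P$, with uniform bounds. By magnifying at scale $\tau$ we mean dilating the coordinates of $\Sigma$ and of the normal fibre by $1/\tau$ and multiplying all pairs by $\tau^{-2}$. On a bounded region of the magnified chart, the connection form and the differences of $s$ and $s^0$ from the flat pair $s_*=(g_n,0)$ are $O(\tau)$ in $C^2$.

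Consider first a point with $2R\delta\le\sigma\le\sigma_0/2$, where $s_\delta=s+(s^\delta-s^0)$. Put $\theta=(\delta/\sigma)^\gamma\le R^{-\gamma}$ and magnify at scale $\sigma$. Let $f_*$ be the difference between the correspondingly rescaled model and $s_*$. By (M1), on a fixed neighbourhood of the point and in the $C^2$-norm,
$$f_*=O(\theta),\qquad f:=s^\delta-s^0=f_*+O(\sigma\theta),\qquad s=s_*+O(\sigma).$$
Since $\cR$ is a smooth function of the $2$-jet and $\cR(s_*)=0$,
$$\cR(s+f)-\cR(s)=\int_0^1d\cR_{s+tf}(f)\,dt=\cR(s_*+f_*)+O(\sigma\theta).$$
By (M2) this means that, in the magnified chart,
$$\cR(s_\delta)=\cR(s)+\theta\big(T+O(\sigma)\big),$$
where $T$ lies in a fixed compact subset of the cone $\cD$ of the model metric. All constants are independent of $\delta$, $\sigma_0$ and large $R$. The metric of $s_\delta$ is $O(\theta)$-close to $g$ and $O(\sigma)$-close to the model metric. So, for $R$ large, the first summand lies in the cone $\cD$ of $s_\delta$, because $M$ is compact and $s$ is admissible. For $\sigma_0$ small the second one lies there too. By convexity $s_\delta$ is admissible in this region.

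Fix such $R$ and $\sigma_0$ and let $\delta\to0$. On $\sigma\ge\sigma_0/2$ the pair $s_\delta$ converges to $s$ in $C^2$. The remaining region is a bundle whose fibre is the fixed compact part of $C$ inside the sphere $\rho=2R$. There $s_\delta$, magnified at scale $\delta$, converges to the model in $C^2$, uniformly along $\Sigma$. Hence $s_\delta$ is admissible everywhere for small $\delta$.
\end{proof}

Lemmas \ref{core} and \ref{models} a) now give

\begin{corollary}\label{blow}
Let $M$ be closed and admissible, and let $\Sigma\subset M$ be a closed submanifold with normal bundle $P\times_G\F^\ell$, where $\ell\ge2$ and $G$ is as in {\rm(\ref{groups})}. Then the manifold obtained by replacing a tubular neighbourhood of $\Sigma$ with $P\times_G(\F P^\ell\setminus\{o\})$ is admissible.
\end{corollary}

\begin{thm}\label{surgery}
Let $M$ be a closed admissible $n$-manifold and $1\le k\le n-3$. Every manifold obtained from $M$ by surgery on an embedded $S^k\times D^{n-k}$ is admissible.
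\end{thm}

\begin{proof}
Let $\Sigma$ be the core sphere and $m=n-k-1$. Take $G$ trivial, with $P$ given by the framing. On the disc $B=D^{k+1}$ choose a metric $g_B$ which is flat near the centre and equals $d\tau^2+g_\Sigma$ on a collar $\tau\le0$ of the boundary. Choose a function $h\le0$ which equals $\tau$ near the boundary, equals $\frac12|x|^2+\mathrm{const}$ near the centre, and has no other critical points. On $B\times S^m$ take the pair of Corollary \ref{special} with
$$\phi=\delta\rho_1e^{h/\delta},\qquad\xi=\frac m\delta\,dh .$$

Near the centre $\hnabla dh=g_B$, so $\cH\ge\frac m\delta((k+3)c-1)g_B>0$. Elsewhere $|dh|$ is bounded below, and the term $c'|\xi|^2g_B$ makes $\cH$ positive for small $\delta$. By Lemma \ref{warp}, for $\delta\le1$,
$$\cH\le c_1\delta^{-2}g_B,\qquad\cV\ge\delta^{-2}\big((m-1)\rho_1^{-2}-c_1\big),$$
where $c_1$ does not depend on $\delta$ or $\rho_1$. Fix $\rho_1$ so small that $\cH\le\cV g_B$ and that Lemma \ref{models} b) applies. Then the pair on $B\times S^m$ is admissible for all small $\delta$.

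Apply Proposition \ref{glue} to the model of Lemma \ref{models} b). Near the boundary of $M'$, with $\tau=\delta(r-\log\rho_1)\ge0$, the pair $s^\delta$ is that of Corollary \ref{special} for the metric $d\tau^2+g_\Sigma$ and $\phi=\delta\rho_1e^{\tau/\delta}$. So the two pairs fit together smoothly on $M'\cup(B\times S^m)$, which is the result of the surgery.
\end{proof}

\section{Einstein structures on simply connected manifolds}

The next lemma is the argument of Gromov and Lawson \cite{GL}. We recall it because surgeries on $0$-spheres are not available here.

\begin{lemma}\label{bordism}
Let $M$ be closed and simply connected, of dimension $n\ge5$, and let $N$ be closed, connected and admissible. Assume that $M$ is spin and spin bordant to $N$, or that $M$ is not spin and is oriented bordant to $N$. Then $M$ is admissible.
\end{lemma}

\begin{proof}
By Theorem \ref{surgery} with $k=1$ we may assume that $N$ is simply connected. Let $W$ be a connected bordism from $N$ to $M$. Surgeries in its interior make it simply connected and kill the kernel of $w_2:\pi_2(W)\to\Z_2$. In both cases $\pi_2(M)\to\pi_2(W)$ is then onto, so $H_i(W,M)=0$ for $i\le2$. By duality $H_i(W,N)=0$ for $i\ge n-1$, and $H_{n-2}(W,N)$ is free. Also $H_i(W,N)=0$ for $i\le1$. By Smale's theorem on minimal handle decompositions \cite{Sm}, $W$ is built on $N$ with handles of indices $2,\dots,n-2$. These correspond to surgeries on spheres of dimensions $1,\dots,n-3$, and Theorem \ref{surgery} applies.
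\end{proof}

By a \emph{pointed bundle} we mean a closed manifold $Y=P\times_G\F P^\ell$, with $\ell\ge2$ and $G$ as in (\ref{groups}). Its base may be a point. Let $J^{SO}_*\subset\Omega^{SO}_*$ and $J^{Spin}_*\subset\Omega_*^{Spin}$ be the subgroups generated by those pointed bundles whose total spaces are oriented, respectively spin. Both are ideals.

\begin{lemma}\label{connected}
For $n\ge5$, every class in $J_n^{SO}$ or $J_n^{Spin}$ contains a connected admissible manifold.
\end{lemma}

\begin{proof}
The zero class contains the sphere. It suffices to show that if $N$ is connected and admissible and $Y$ is a connected pointed bundle, then $[N]+[Y]$ contains a connected admissible manifold.

Let $U$ be a closed tubular neighbourhood of the section of $Y$ given by $o$. The double $\partial(U\times[0,1])$ is null-bordant and contains a copy $\overline U$ of $U$ with the opposite orientation or spin structure. Form the connected sum of $N$ and this double, away from $\overline U$. In the oriented case add also the non-trivial $S^{n-2}$-bundle over $S^2$, which bounds and is not spin. The section has codimension at least $4$, so we can kill the fundamental group by surgeries on circles disjoint from $\overline U$.

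We obtain a simply connected manifold $N'\supset\overline U$ bordant to $N$, which in the oriented case is not spin. It is admissible by Lemma \ref{bordism}. By Corollary \ref{blow} so is the connected manifold $(N'\setminus\operatorname{int}\overline U)\cup(Y\setminus\operatorname{int}U)$. Attaching $U\times[0,1]$ to $(N'\sqcup Y)\times[0,1]$ shows that it represents $[N]+[Y]$.
\end{proof}

We use the following facts from bordism theory. Let $s_i$ be the Pontryagin number given by the $i$-th power sum.

1) The ring $\Omega_*^{SO}$ has no odd torsion, and modulo torsion it is polynomial with one generator in each dimension $4i$. A class is such a generator if and only if $s_i=\pm p$ when $2i+1$ is a power of a prime $p$, and $s_i=\pm1$ otherwise. The same criterion holds, up to units, after localization at an odd prime. Moreover, $\Omega^{Spin}_*[\frac12]=\Omega_*^{SO}[\frac12]$. See \cite{Sg}.

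2) Let $\mathfrak W$ be the algebra of unoriented classes of manifolds whose $w_1$ is induced by a map to $S^1$. The torsion of $\Omega^{SO}_*$ is the image of the additive map $\partial:\mathfrak W\to\Omega_*^{SO}$ which takes a regular fibre of this map. The algebra $\mathfrak W$ is generated by the spaces $\C P^{2^j}$ with $j\ge1$, by certain Dold manifolds $S^a\times_{\Z_2}\C P^\ell$ with $a$ odd and $\ell\ge2$ even, and by their mapping tori under a reflection of $S^a$. The first two kinds are orientable. For the third, $w_1$ is induced by the projection to $S^1$. See \cite{W}.

3) The kernel of $\alpha:\Omega_n^{Spin}\to KO^{-n}(\mathrm{pt})$ consists of the classes of $\HH P^2$-bundles with structure group $PSp(3)$ over closed spin manifolds \cite{St,KS}.

\begin{lemma}\label{generators}
We have $J_n^{SO}=\Omega_n^{SO}$ for $n>0$, and $J_*^{Spin}\supset\ker\alpha$.
\end{lemma}

\begin{proof}
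For $2\le a<b$ with $a+b=2i+1$, and for $e\in\{1,2\}$, let
$$H^e_{a,b}=\Big\{\sum_{l=0}^ax_l^e\,y_l=0\Big\}\subset\C P^a\times\C P^b .$$
This is a $\C P^{b-1}$-bundle over $\C P^a$. It is pointed, by the section $y=[0:\dots:0:1]$. The adjunction formula gives
$$s_i(H^e_{a,b})=-e^a\binom{2i+1}a ,$$
and shows that $H^2_{a,b}$ is spin when $a$ is odd. We also have $s_i(\C P^{2i})=2i+1$ and $s_i(\HH P^i)=2i+2-4^i$.

\emph{The oriented case.} The greatest common divisor of the numbers $\binom{2i+1}a$, $1\le a\le i$, is $p$ if $2i+1$ is a power of a prime $p$, and $1$ otherwise. By 1), integral combinations of the $\C P^{2i}$ and the $H^1_{a,b}$ generate the ring modulo torsion. Every product of generators in 2) is a pointed bundle with fibre some $\C P^\ell$, and its map to $S^1$ factors through the base. A regular fibre is therefore a pointed bundle again. So the ideal $J_*^{SO}$ contains the torsion as well.

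\emph{The spin case, away from $3$.} Let $\pi:E\to B$ be a bundle as in 3). The transfer of Becker and Gottlieb \cite{BG} is a stable map $B_+\to E_+$ whose composition with $\pi$ acts on $H_*(B;\Z)$ as multiplication by $\chi(\HH P^2)=3$. By the Atiyah--Hirzebruch spectral sequence this composition is an automorphism of $\Omega_*^{Spin}(B)[\frac13]$. Hence, for some $j$, the class $3^j[B,\mathrm{id}]$ is represented by a map $B'\to B$ which lifts to $E$. The pull-back of $E$ to $B'$ represents $3^j[E]$ and has a section. Its structure group therefore reduces to the isotropy group $Sp(2)\cdot Sp(1)$. Thus $3^j[E]\in J_*^{Spin}$.

\emph{The spin case, at $3$.} For each $i\ge2$ we choose a spin pointed bundle $Y_i$ which is a polynomial generator in dimension $4i$ after localization at $3$. Let $3^v$ be the exact power of $3$ dividing $2i+1$.
\begin{itemize}
\item If $v=0$, take $\HH P^i$. Here $s_i\equiv2i+1\not\equiv0\pmod 3$.
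\item If $v\ge1$ and $2i+1\ne3^v$, take $H^2_{a,b}$ with $a=3^v$. Then $b\ge4a$, and $s_i$ is prime to $3$.
\item If $2i+1=3^v$, then $v\ge2$. Take $H^2_{a,b}$ with $a=3^{v-1}$. Then $s_i$ is divisible by $3$ exactly once.
\end{itemize}
In dimension $4$ the $K3$ surface is a generator, since $s_1=-48$. The $\hat A$-genus vanishes on the $Y_i$, which have metrics of positive scalar curvature obtained by shrinking the fibres, and it equals $2$ on $K3$. So, after localization at $3$, $\ker\alpha$ lies in the ideal generated by the $Y_i$.

It follows that every element of $\ker\alpha$ is carried into $J_*^{Spin}$ both by a power of $3$ and by an integer prime to $3$. Hence it lies in $J_*^{Spin}$.
\end{proof}

\begin{thm}\label{main}
Let $M$ be a closed connected manifold of dimension $n$.
\newline
{\rm a)} If $M$ is simply connected and $n\ge5$, the following are equivalent:
\begin{itemize}
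\item[i)] $M$ has a trace-free statistical structure with $Ric=(n-1)g$;
\item[ii)] $M$ has a trace-free statistical structure with $Ric>0$;
\item[iii)] $M$ has a metric of positive scalar curvature;
\item[iv)] $M$ is not spin, or it is spin and $\alpha(M)=0$.
\end{itemize}
{\rm b)} Under the same assumptions, $M$ has a trace-free statistical structure with $Ric=0$ if and only if it satisfies {\rm iv)} or has a Ricci-flat Riemannian metric.
\newline
{\rm c)} If $n\ge3$, every conformal class on $M$ contains the metric of a trace-free statistical structure with $Ric=-(n-1)g$.
\end{thm}

\begin{proof}
a) Clearly i) implies ii). By (\ref{scal}), ii) implies iii). By the theorem of Lichnerowicz and Hitchin \cite{H}, iii) implies iv). Assume iv). By Lemmas \ref{generators}, \ref{connected} and \ref{bordism}, $M$ carries an admissible pair $(g,K)$, which we may take trace-free. By compactness $\cR(g,K)-\lambda g\in\cD$ for some $\lambda>0$. Theorem \ref{einstein} gives a structure with $Ric=\lambda\tilde g$. Multiplying $\tilde g$ by $\lambda/(n-1)$ and keeping the connection, we obtain i).

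b) If iv) holds, apply Theorem \ref{einstein} to an admissible pair with $\lambda=0$. A Ricci-flat metric gives a solution with $K=0$. Conversely, if $Ric=0$, then $g$ has scalar curvature $|K|^2$ by (\ref{scal}). If $K\equiv0$, then $g$ is Ricci-flat. Otherwise the conformal Laplacian of $g$ is positive, so iii) holds.

c) For any metric $g$ we have $\widehat{Ric}-\lambda g\in\cD$ when $\lambda$ is very negative. Apply Theorem \ref{einstein} with $K=0$ and rescale.
\end{proof}

\begin{remark}
Simple connectivity cannot be dropped in a): the manifold $S^1\times S^{n-1}$ satisfies iii) but, by Opozda's theorem, not ii). We do not obtain a smooth classification in dimension $4$. However, Theorem \ref{surgery} and Corollary \ref{blow}, applied to $S^4$, show together with Theorem \ref{einstein} that i) holds for all connected sums of copies of $S^2\times S^2$, $\C P^2$ and $\overline{\C P^2}$. This includes $\C P^2\#k\overline{\C P^2}$ with $k\ge9$, on which the Hitchin--Thorpe theorem \cite{B} excludes Riemannian Einstein metrics.
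\end{remark}

\section{Obata's equation on statistical manifolds}

Let $\onabla$ denote the connection conjugate to $\nabla$ with respect to $g$. In connection with her version of Lichnerowicz's theorem, Opozda \cite{O1} conjectured that a compact statistical manifold is realizable as a centroaffine ovaloid if $\onabla$ is complete and the equation
\begin{equation}\label{obata}
\onabla df+fg=0
\end{equation}
has a non-constant solution. This fails in every dimension.

\begin{proposition}
For every $n\ge2$ there is a statistical structure on $S^n$ such that $\onabla$ is complete and {\rm(\ref{obata})} has a non-constant solution, but the structure is not induced on any hypersurface of $\R^{n+1}$.
\end{proposition}

\begin{proof}
Let $\phi(t)=\sin t+\eps\chi(t)$ on $[0,\pi]$, where $\chi\not\equiv0$ has compact support in $(0,\pi/2)$ and $\eps>0$ is small. Let $\onabla$ be the Levi-Civita connection of the metric $h=dt^2+\phi^2g_S$ on $S^n$. It is complete. Put
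$$f=\phi',\qquad g=-\frac{\phi'''}{\phi'}\,dt^2-\phi''\phi\,g_S .$$
Outside the support of $\chi$ this means that $g=h$ is round and $f=\cos t$. So $f$ and $g$ are smooth, and $g$ is positive definite for small $\eps$. We have $\onabla df=\phi'''dt^2+\phi''\phi'\phi\,g_S=-fg$.

A tensor $a(t)\,dt^2+b(t)\phi^2g_S$ has a totally symmetric $\onabla$-derivative if and only if $(b\phi)'=a\phi'$. This holds for $g$. Thus $(g,\onabla)$ is a statistical structure, and so is the conjugate structure $(g,\nabla)$.

If $(g,\nabla)$ were induced on a hypersurface, $\onabla$ would be projectively flat \cite{NS}. By Beltrami's theorem $h$ would have constant curvature, necessarily equal to $1$. Then $\phi''=-\phi$, which forces $\chi\equiv0$, a contradiction.
\end{proof}

\end{document}
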